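# Morphing Parallel Polygons in a Linear Number of Steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two simple polygons are *parallel* if their corresponding edges point in the same direction. Guibas and Hershberger (SoCG 1994) proved that two parallel $n$-gons can be deformed into each other in $O(n^{4/3+\epsilon})$ steps, with every intermediate polygon simple and parallel to both.

Hershberger and Suri (SODA 1995) lowered the bound to $O(n\log n)$ by showing that $O(n\log n)$ rotations suffice for an underlying problem on weighted binary trees.

In this paper, we remove the logarithmic factor. We show that $20n$ steps suffice, each changing the lengths of at most three edges. We also show that $\Omega(n)$ steps can be necessary, even if a step is an arbitrary linear motion of all vertices. Finally, we solve the tree problem with $O(n)$ rotations in $O(n)$ time, and we extend the linear bound to polygons with holes.

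## 1 Introduction

A *morph* between two simple polygons is a continuous motion of the vertices that turns the first polygon into the second and keeps it simple throughout. A *linear step* is a morph in which every vertex travels with constant velocity. A morph made of linear steps is described by a list of intermediate polygons, and the length of this list is the standard measure of its complexity. Any two $n$-gons with the same orientation can be morphed in $O(n)$ linear steps, and this is optimal [1].

### 1.1 Parallel morphs

Two polygons are *parallel* if corresponding edges have the same direction, and a morph is *parallel* if no edge ever changes direction. Such a morph retains all angles and varies only edge lengths. Its existence is not obvious, since interpolating the lengths directly can create crossings.

We use a very restricted kind of step. A *move* is a parallel linear step that changes the lengths of at most three edges. The chains between these edges are merely translated. If no two edges of the polygon are parallel, then no change of shape can involve fewer than three edges.

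### 1.2 Previous methods

Parallel morphs between parallel polygons always exist, as shown by Grenander, Chow, and Keenan [9] and by Guibas and Hershberger [10]. The latter count a translation or uniform scaling of part of the polygon as one step, and they use $O(n^{4/3+\epsilon})$ steps. Hershberger and Suri [12] improved this to $O(n\log n)$. The combined journal paper [11] computes these steps in $O(n\log n)$ time. To our knowledge, it has remained open whether $O(n)$ steps suffice.

**Hierarchical forms.** These works first shrink the edges, one after another, to very different scales. The result is encoded by binary trees whose leaves carry the turning angles. Such a tree is *valid* if the angles below each node sum to a number in $(-\pi,\pi)$.

**Tree rotations.** One hierarchical form is then turned into another by simulating rotations between valid trees. The number of rotations is the bottleneck of the method.

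### 1.3 Our new method

We keep the idea of separating scales from [10, 11], but our morph does not simulate rotations.

**Shields.** We certify simplicity by an inequality on lengths. Whenever a chain turns by at least $\pi$ between two edges, some edge between them, called a *shield*, must be much longer than the shorter of the two. An edge whose direction is extreme is never needed as a shield. It can therefore be sent to the bottom of the hierarchy in one move, however many rotations this represents. Repeating this greedily gives a canonical form with one move per edge.

**A common vertex.** The greedy procedure applies to two polygons that look alike at the largest scale. To arrange this, we shrink both inputs to nearly convex polygons while protecting the two edges at the sharpest convex vertex. The two convex shapes are then linked through a constant number of intermediate shapes.

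**Scope.** Our geometric results concern the number of steps. The scale parameters come from compactness arguments, and we claim no bound on their size or on the time needed to find them. For the tree problem we improve both the number of rotations and the running time.

### 1.4 Related work

Parallel morphs also exist for trees [3] and for orthogonal drawings of graphs [2, 4]. With three edge slopes, deciding their existence for general graphs is NP-hard [4]. Orthogonal drawings can be morphed in $O(n)$ linear steps while staying orthogonal [8], by methods specific to two slopes.

Several of our tools have precedents. Constructing a degenerate morph and then perturbing it goes back to Cairns [6]; see also [1]. Buchin et al. [5] simplify a non-convex polygon by sliding an edge until some edge disappears, and Section 4 proves a variant that protects a vertex. Inserting a short edge at a vertex, as in Lemma 5, is used in [7, 11]. Our lower bound adapts the winding argument of [1] from edges to chords. Section 7 uses the classical technique of flipping to a fan [13].

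### 1.5 Organization

Section 2 fixes terminology and states the results. Section 3 develops shields. Section 4 shrinks a polygon to a convex one, and Section 5 completes the upper bound. Section 6 proves the lower bound. Sections 7 and 8 treat weighted trees and polygons with holes, and Section 9 lists open questions.

## 2 Preliminaries

A polygon is a closed curve, and its *region* is the closed set that it bounds. By symmetry, we take polygons to be oriented counter-clockwise. A vertex is *convex*, *flat*, or *reflex* if its interior angle is less than, equal to, or greater than $\pi$, respectively.

**Direction sequences.** A *direction sequence* of period $n$ is a real sequence $(\theta_j)_{j\in\mathbb Z}$ with
$$\theta_{j+n}=\theta_j+2\pi\qquad\text{and}\qquad|\theta_{j+1}-\theta_j|<\pi .$$
We write $u_j=(\cos\theta_j,\sin\theta_j)$. A simple polygon has a direction sequence in which $u_j$ is the direction of edge $j$ and $\theta_{j+1}-\theta_j$ is the turning angle after it. Parallel polygons share a direction sequence, and we fix one from now on.

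Two integers $x,y$ are *compatible* if $|\theta_x-\theta_y|<\pi$. This is a relation on integers, not on residues modulo $n$.

**Length vectors.** A *vector* is an $n$-periodic real sequence $\ell$. It is *closed* if $\sum_{j=1}^n\ell_ju_j=0$. Its *support* is the set of indices with $\ell_j\ne0$. We specify a periodic set $S$ by one period, and $|S|$ is the number of its elements in one period.

A non-negative closed vector $\ell$ defines an $n$-periodic curve $\gamma_\ell$ with $\gamma_\ell(0)=0$ and velocity $\ell_ju_j$ on $[j,j+1]$. We call $\ell$ *admissible* if its edges of positive length form a simple polygon and any two consecutive elements of its support are compatible. If $i<k$ are consecutive in the support, the integer interval $[i,k]$ is a *corner* of $\ell$. Since a simple polygon has at least three edges, $k-i<n$.

Up to translation, the positive admissible vectors are exactly the simple polygons with our direction sequence. A move is a segment of such vectors whose endpoints differ in at most three coordinates. During a move, one chosen vertex may follow any linear trajectory, so we can ignore translations.

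**Reductions.** A *reduction* with $K$ moves is a sequence of vectors $\ell^0,\dots,\ell^K$ satisfying the following for each $q\ge1$.

- **(R1)** The vectors $\ell^{q-1}$ and $\ell^q$ differ in at most three coordinates, and every vector on the segment between them is admissible.
- **(R2)** The support of $\ell^q$ is contained in that of $\ell^{q-1}$.
- **(R3)** In each corner of $\ell^q$, the elements of the support of $\ell^{q-1}$ are pairwise compatible.

If at most one edge vanishes in each corner during a move, then (R3) follows from (R1). A reduction is not a morph, because edges disappear.

Our results are the following.

**Theorem 1.** *Any two parallel simple $n$-gons are joined by a parallel morph consisting of at most $20n$ moves.*

**Theorem 2.** *For every $k\ge1$ there are two parallel simple rectilinear polygons with $8k+2$ vertices such that every morph between them made of linear steps, parallel or not, has at least $k$ steps.*

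For the third theorem, fix reals $w_1,\dots,w_n$ and consider the full binary trees whose leaves carry these weights from left to right. Such a tree is *valid* if the weights below each node sum to a number in $(-\pi,\pi)$.

**Theorem 3.** *Any two valid trees are joined by at most $30(n+1)$ rotations through valid trees. The rotations can be computed in $O(n)$ time.*

**Theorem 4.** *Consider two collections of pairwise disjoint simple polygons, each with $n$ vertices in total, in which corresponding polygons are parallel and nested in the same way. They are joined by a parallel morph with $O(n)$ linear steps that keeps the polygons disjoint.*

## 3 Morphs via shielded corners

In this section, we show that two polygons with reductions to the same vector can be morphed into each other with few additional moves.

**Shields.** Up to shifts by $n$, there are finitely many compatible pairs. Let $\eta>0$ be the minimum of $\pi-|\theta_x-\theta_y|$ over these pairs, and set $M=2n/\sin(\eta/2)$. In a positive vector $\ell$, a *shield* for a pair $x<y$ is an index $z$ with
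$$x<z<y\qquad\text{and}\qquad \ell_z\ge M\min(\ell_x,\ell_y).$$
An interval of indices is *shielded* in $\ell$ if every incompatible pair in it has a shield.

**Lemma 1.** *If $k-i<n$ and $[i,k]$ is shielded in $\ell$, then the chain of edges $i,\dots,k$ does not intersect itself.*

*Proof.* Otherwise, some part of the chain is a closed loop of positive length. Let $\lambda_x\le\ell_x$ be the length of the portion of edge $x$ in the loop, so that $\sum\lambda_xu_x=0$. Let $\lambda=\max_x\lambda_x$, and call $x$ *heavy* if $\lambda_x>\lambda/M$.

Any two heavy indices are compatible, since a shield for them would lie entirely in the loop and be longer than $\lambda$. Hence the heavy values $\theta_x$ lie in an interval of length $\pi-\eta$. Let $u$ be the unit vector whose angle is the midpoint of this interval. Then $\langle u_x,u\rangle\ge\sin(\eta/2)$ for heavy $x$, and so
$$0=\sum_x\lambda_x\langle u_x,u\rangle\ \ge\ \lambda\sin(\eta/2)-n\lambda/M\ >\ 0,$$
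a contradiction. ∎

**Lemma 2.** *Every admissible vector $\ell^*$ has a neighborhood with the following property. If $\ell$ is a positive closed vector in the neighborhood and all corners of $\ell^*$ are shielded in $\ell$, then $\ell$ is a simple polygon.*

*Proof.* Suppose that counterexamples $\ell^{(m)}$ converge to $\ell^*$. Choose $s_m\in[0,n]$ and $t_m\in(s_m,s_m+n)$ at which $\gamma_{\ell^{(m)}}$ takes the same value. Passing to a subsequence, we have $s_m\to s$ and $t_m\to t$ with $\gamma_{\ell^*}(s)=\gamma_{\ell^*}(t)$.

Since $\ell^*$ traces a simple polygon, $\gamma_{\ell^*}$ is constant on $[s,t]$ or on $[t,s+n]$. For large $m$, the corresponding interval $[s_m,t_m]$ or $[t_m,s_m+n]$ contains no whole edge from the support of $\ell^*$. It therefore lies within the chain of a single corner, contradicting Lemma 1. ∎

Next we turn a reduction into a morph by stopping each move slightly early.

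**Lemma 3.** *Let $\ell^0,\dots,\ell^K$ be a reduction with $\ell^0$ positive. There is a morph with $K$ moves that starts at $\ell^0$, follows the reduction arbitrarily closely, and ends at a vector in which all corners of $\ell^K$ are shielded.*

*Proof.* For $\varepsilon>0$, define
$$\tilde\ell^{\,q}=\ell^q+\sum_{p=1}^{q}\varepsilon^{K+1-p}\,(\ell^{p-1}-\ell^p).$$
These vectors are closed, and $\tilde\ell^{\,q}-\tilde\ell^{\,q-1}=(1-\varepsilon^{K+1-q})(\ell^q-\ell^{q-1})$ has at most three non-zero coordinates. Let $\ell(t)$ and $\tilde\ell(t)$, for $t\in[0,K]$, be the piecewise linear interpolations of the two sequences. Then $\tilde\ell(t)\to\ell(t)$ uniformly as $\varepsilon\to0$. Asymptotic notation in this proof refers to this limit.

**Lengths.** Let $\sigma(j)$ be the first $q$ with $\ell^q_j=0$, or $K+1$ if there is none. At integer times before $\sigma(j)$, we have $\tilde\ell_j=\Theta(1)$. From time $\sigma(j)$ on, (R2) gives
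$$\tilde\ell_j=\varepsilon^{K+1-\sigma(j)}\bigl(\ell_j^{\sigma(j)-1}+O(\varepsilon)\bigr).$$
Thus $\tilde\ell_j(t)$ is positive and $\Omega(\varepsilon^{K+1-\sigma(j)})$ at all times. It is $O(\varepsilon^{K+1-\sigma(j)})$ for $t\ge\sigma(j)$.

**Finding shields.** We claim that, for small $\varepsilon$, the corners of $\ell^q$ are shielded in $\tilde\ell(t)$ whenever $t\ge q-1$. Let $x<y$ be incompatible indices in such a corner. They are not its two ends, so $p=\min(\sigma(x),\sigma(y))$ is at most $q$.

Both indices are in the support of $\ell^{p-1}$. By (R3), they do not lie in a common corner of $\ell^p$, so some $z$ with $x<z<y$ has $\sigma(z)>p$. As $z$ is strictly inside a corner of $\ell^q$, we have $\sigma(z)\le q$. Hence $p\le q-1\le t$. It follows that
$$\min(\tilde\ell_x(t),\tilde\ell_y(t))=O(\varepsilon^{K+1-p})\qquad\text{and}\qquad\tilde\ell_z(t)=\Omega(\varepsilon^{K-p}),$$
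so $z$ is a shield.

**Simplicity.** Suppose that for a sequence $\varepsilon_m\to0$ there are times $t_m$ at which the polygon is not simple. We may assume $t_m\to t^*$. Put $q=\lfloor t^*\rfloor$. The admissible vector $\ell(t^*)$ has the same corners as $\ell^q$. For large $m$, these corners are shielded in $\tilde\ell(t_m)$ by the claim. Since $\tilde\ell(t_m)\to\ell(t^*)$, this contradicts Lemma 2. ∎

The following lemma takes the place of tree rotations.

**Lemma 4.** *If two simple polygons have reductions with $K$ and $K'$ moves to the same vector $\ell^*$, then they are joined by a morph with at most $K+K'+2n$ moves.*

*Proof.* Let $S$ be the support of $\ell^*$, and fix $a,b\in S$ with $u_a,u_b$ linearly independent. A closed vector is determined by its coordinates other than $a$ and $b$. Any one of these can be changed in one move, with $a$ and $b$ restoring closure.

Let $U$ be the set of closed vectors with $|\ell_j-\ell_j^*|<\rho$ for all $j\ne a,b$. Choose $\rho$ so small that Lemma 2 applies throughout $U$, and that in $U$ every edge of $S$ is longer than every edge outside $S$. By Lemma 3, $K+K'$ moves bring the two polygons to vectors in $U$ in which all corners of $\ell^*$ are shielded.

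**The greedy order.** In each corner $[i,k]$, sort the indices strictly between $i$ and $k$ by non-increasing distance of $\theta_j$ from the interval with endpoints $\theta_i$ and $\theta_k$. Concatenating these lists gives an order $j_1,\dots,j_r$ of the edges outside $S$. Choose $\delta>0$ so that $\delta M^{r+1}$ is below every coordinate of the two vectors.

In each of the two vectors, shrink edge $j_s$ to length $\delta M^s$, for $s=1,\dots,r$ in turn. Afterwards they agree outside $S$, and we equalize their coordinates in $S\setminus\{a,b\}$ one at a time. This takes at most $2n$ moves and stays among the positive vectors of $U$. By Lemma 2, it remains to show that every corner $[i,k]$ stays shielded.

The lengths of $i$ and $k$ play no role in this. These indices are never shields, they are compatible with each other, and they are longer than all other edges of the corner.

**Unfinished pairs.** Let $A\subseteq[i,k]$ consist of $i$, $k$, and the edges not yet shrunk. We maintain that every incompatible pair in $A$ has a shield in $A$. Let $j\in A$ be the next edge to be shrunk. We show that every incompatible pair $x<y$ in $A$ has a shield in $A\setminus\{j\}$.

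Suppose that the given shield is $j$. As $A$ contains an incompatible pair, not all of its $\theta$-values lie between $\theta_i$ and $\theta_k$. By the greedy order, $\theta_j$ is then the largest or the smallest value in $A$. Hence $j$ is incompatible with some $w\in\{x,y\}$. That pair has a shield $z\in A$, which lies strictly between $w$ and $j$ and satisfies
$$\ell_z\ge M\min(\ell_w,\ell_j)\ge M\min(\ell_x,\ell_y).$$
So $z$ is the required shield. Shrinking $j$ cannot invalidate a shield other than $j$. Thus all pairs in $A$ stay shielded during the move, and the invariant holds for $A\setminus\{j\}$.

**Other pairs.** Consider an incompatible pair with a member that has already been shrunk, and let $j_s$ be the member shrunk first. Just before that move, the pair had a shield $z$ that comes later in the order. The length of $z$ never drops below $\delta M^{s+1}$, so $z$ remains a shield. ∎

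Finally, every admissible vector is the end of a short reduction.

**Lemma 5.** *Let $\ell^*$ be admissible with support $S$. There are simple polygons arbitrarily close to $\ell^*$ that have reductions to $\ell^*$ with $n-|S|$ moves.*

*Proof.* It suffices to add one edge to the support at a time. Let $[i,k]$ be a corner with $k>i+1$, and assume by symmetry that $\theta_i\le\theta_k$. The interval $(\theta_k-\pi,\theta_i+\pi)$ is longer than $\pi$. The value $\theta_{i+1}$ is below its upper end, and $\theta_{k-1}$ is above its lower end. Consecutive values differ by less than $\pi$, so the interval contains some $\theta_j$ with $i<j<k$. Then $i,j,k$ are pairwise compatible.

Let $w$ be the closed vector with $w_j=1$ that vanishes outside $j$ and two fixed non-parallel edges of $S$. Apply Lemma 2 to the direction sequence restricted to $S\cup\{j\}$, where no corner contains an incompatible pair. It shows that $\ell^*+\delta w$ is admissible for all small $\delta>0$. The segment from this vector to $\ell^*$ is a reduction with one move. ∎

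## 4 Constructing a reduction

In this section, we reduce any simple polygon to a convex one while retaining the two edges at a prescribed convex vertex $v$. Edges of length zero are ignored.

**Basic operations.** If neither endpoint of an edge is flat, we can *push* it. This translates its supporting line toward the interior, while its endpoints slide along the lines of its two neighbors. A push changes three lengths, and it shrinks the region as long as the polygon stays simple. At a flat vertex, we can *merge* one incident edge into the other by transferring all of its length. A merge changes two lengths and preserves the region.

A polygon is in *general position* if the supporting lines of its edges are distinct and no three of them pass through a point. In particular, it has no flat vertex.

**Pockets.** Assume general position. Let $r$ be a reflex vertex with interior angle $\omega$ and incident edges $b$ and $e$. Prolong $b$ beyond $r$ until it first hits the polygon, at a point $h$. By general position, $h$ is not a vertex. The chord $rh$ cuts the region into two closed parts. The part containing $b$ has angle $\pi$ at $r$. The other part has angle $\omega-\pi$ at $r$ and is called a *pocket* of $r$.

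The prolongation of $e$ runs inside the part containing $b$, and it cuts off the second pocket of $r$ there. Hence the two pockets of $r$ meet only at $r$. Moreover, each of the two parts determined by either chord contains a pocket of $r$.

**Lemma 6.** *Let $P$ be a non-convex simple polygon in general position, and let $v$ be a convex vertex. There are a point $g$ and consecutive edges $b,f_1,\dots,f_d,b'$, in one of the two directions along $P$, with $d\ge1$ and $f_i=p_{i-1}p_i$, such that the following hold.*

- **(C1)** *The points $g,p_0,\dots,p_d$ are the vertices of a strictly convex polygon. Its region $C$ lies in the region of $P$ and does not contain $v$.*
- **(C2)** *The side $p_0g$ prolongs $b$. The side $p_dg$ either prolongs $b'$ or is a proper part of $b'$.*
- **(C3)** *The curve $P$ meets $C$ only in $f_1,\dots,f_d$ and, in the latter case of (C2), in the side $p_dg$.*

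*Proof.* One of the two pockets of any reflex vertex avoids $v$. Let $H$ be a pocket of minimum area among those avoiding $v$, and let its chord $rh$ prolong the edge $b$. Starting from $p_0=r$, walk along $P$ through $H$ toward $h$.

If the walk meets no further reflex vertex, then $H$ is strictly convex. We take $C=H$ and $g=h$, with $b'$ the edge containing $h$.

Otherwise, let $p_d$ be the first reflex vertex after $r$, and let $b'$ be the edge following it. Prolong $b'$ beyond $p_d$ into $H$ until it first meets the boundary of $H$, at a point $g$. By general position, $g\ne r,h$.

Suppose that $g$ lies on $P$. Then one of the two parts determined by the chord $p_dg$ is a proper part of $H$. It contains a pocket of $p_d$, contradicting the choice of $H$. So $g$ is interior to the chord $rh$.

Let $C$ be the part of $H$ with vertices $g,p_0,\dots,p_d$. Its angles at $p_0$ and $p_d$ are pocket angles, and its angle at $g$ is formed by two crossing lines. The vertices $p_1,\dots,p_{d-1}$ are convex. Thus all its angles are below $\pi$, and (C1)–(C3) follow. ∎

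**Lemma 7.** *Let $v$ be a convex vertex of a simple $n$-gon. There is a reduction with at most $3n$ moves to a convex polygon in which both edges at $v$ have positive length. The region only shrinks during this reduction.*

*Proof.* First remove all flat vertices by merges, never discarding an edge at $v$. Then push each remaining edge slightly. Each push has only finitely many positions to avoid relative to the lines pushed before it, so we reach general position. This takes $n$ moves in total.

It now suffices to show that, for a non-convex polygon in general position, two moves remove at least one edge and restore general position. Apply Lemma 6. Only edges $f_i$ will be pushed or removed, and none of them is incident to $v$. The endpoints of a pushed edge slide along the adjacent sides of $C$. While it stays in $C$, the altered part of the polygon is a simple path in $C$ by convexity, so the polygon is simple by (C3).

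**Case 1: $d=1$.** The region $C$ is a triangle. Push $f_1$ until it shrinks to the point $g$. The edges $b$ and $b'$ now meet at $g$, and both have positive length by (C2). No remaining line has moved, so general position is preserved.

For $d\ge2$, push $f_2$ until its line first contains a vertex of $C$ other than $p_1$ and $p_2$. The two sides of $C$ adjacent to $f_2$ are disjoint, so $f_2$ keeps positive length.

**Case 2: the line reaches $p_0$, or $d\ge3$ and it reaches $p_3$.** Then $f_1$ or $f_3$ has vanished, or both have. If $f_2$ is now collinear with a neighbor, merge it into that neighbor. Otherwise, push it slightly further to a generic position. Only the line of $f_2$ has moved, so either operation restores general position.

**Case 3: $d=2$ and the line reaches only $g$.** The polygon is simple and no edge has vanished. We can therefore continue the same push slightly, to a generic position. The line of $b'$ crosses the line of $b$ at $g$, so the endpoint of $f_2$ passes to the other side of the line of $b$.

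The segment $p_0g$ now crosses $f_2$ at an interior point. The triangle bounded by this segment, $f_1$, and $f_2$ lies in $C$. It satisfies (C1)–(C3) with $d=1$ and with $f_2$ in the role of $b'$. One further push, as in Case 1, removes $f_1$.

**Validity of the reduction.** Every move removes at most one edge $j$ between two surviving consecutive edges $i$ and $k$. It remains to check that $i$ and $k$ are compatible. If not, the turns from $i$ to $j$ and from $j$ to $k$ have the same sign and total at least $\pi$ in absolute value. If the total is $\pi$, then edges $i$ and $k$ overlap at the end of the move. If it is larger, they cross once $j$ is short enough. Both possibilities contradict simplicity. Hence (R1)–(R3) hold. ∎

## 5 Connecting two convex polygons

Lemma 7 may leave different sets of edges in the two input polygons. In this section, we link the two outcomes.

**Convex sets.** A non-empty periodic set $S$ is *convex* if $0\le\theta_k-\theta_i<\pi$ for all consecutive $i<k$ in $S$. The origin is then interior to the convex hull of $\{u_j:j\in S\}$, so $S$ is the support of some non-negative closed vector. Every such vector traces a convex polygon and is admissible.

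**Lemma 8.** *Let $\ell$ and $\ell'$ be non-negative closed vectors with convex supports $S\supseteq S'$. There is a reduction from $\ell$ to $\ell'$ with at most $|S|$ moves.*

*Proof.* Let $w=\ell'-\ell$. If $w\ne0$, then the origin is a convex combination of the vectors $\operatorname{sign}(w_j)u_j$ with $w_j\ne0$. By Carathéodory's theorem, at most three of them suffice. This gives a non-zero closed vector with at most three non-zero coordinates, each having the same sign as in $w$. Add a multiple of it to $\ell$, stopping when one of these coordinates reaches its value in $\ell'$, and repeat.

We reach $\ell'$ within $|S|$ moves, and every coordinate changes monotonically. Each intermediate support lies between $S'$ and $S$, so it is convex. This gives (R1) and (R2). Condition (R3) holds because $\theta$ is non-decreasing on $S$. ∎

**Bridges.** Number the edges so that the vertex $v$ between edges $n$ and $1$ has the largest turning angle $\tau$. Then $0<\tau<\pi$. Put $\alpha=\theta_n-\pi$ and $\beta=\theta_1+\pi$, so that
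$$\theta_1<\alpha<\beta<\theta_n\qquad\text{and}\qquad\beta-\alpha=\tau .$$
A *bridge* is a subset of $\{2,\dots,n-1\}$ of one of two forms:

- a single index $j$ with $\alpha<\theta_j<\beta$;
- two indices $j<j'$ with $\theta_j=\alpha$ and $\theta_{j'}=\beta$.

For a bridge $B$, the set $\{1,n\}\cup B$ is convex. We fix a non-negative closed vector $z_B$ with this support. It traces a triangle or a parallelogram.

**Lemma 9.** *For every convex set $S$ containing $1$ and $n$, there is a bridge $B$ such that $S\cup B$ is convex.*

*Proof.* If some $j\in S\cap[1,n]$ has $\alpha<\theta_j<\beta$, take $B=\{j\}$. Otherwise, there are consecutive $i<k$ in $S\cap[1,n]$ with $\theta_i\le\alpha$ and $\theta_k\ge\beta$. If some $j$ between them has $\alpha<\theta_j<\beta$, again take $B=\{j\}$.

If there is no such index, then some $j$ with $i\le j<k$ has $\theta_j\le\alpha$ and $\theta_{j+1}\ge\beta$. No turning angle exceeds $\beta-\alpha$, so both inequalities are equalities. Take $B=\{j,j+1\}$.

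In every case, $\theta$ remains non-decreasing on $S\cup B$. ∎

**Lemma 10.** *For any bridges $B$ and $B'$, the vector $z_B+z_{B'}$ is admissible and has a reduction to $z_B$ with at most two moves.*

*Proof.* Call a non-empty set $X\subseteq\{2,\dots,n-1\}$ a *staircase* if its $\theta$-values lie in $[\alpha,\beta]$, its first element has $\theta<\beta$, and its last element has $\theta>\alpha$. Bridges are staircases, and so are unions of staircases.

We claim that a non-negative closed vector $\ell$ with support $\{1,n\}\cup X$, for a staircase $X$, is admissible. Consecutive elements are compatible by the definition of a staircase. For simplicity, place $v$ at the origin and apply the linear map sending $u_1$ to $(1,0)$ and $-u_n$ to $(0,1)$. Edges $1$ and $n$ lie on the axes. The edges of $X$ form a path from $(\ell_1,0)$ to $(0,\ell_n)$ that moves weakly up and weakly left. Its first edge moves strictly up, and its last edge moves strictly left. So the path is simple and meets the axes only at its ends.

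If $B'$ is a single index, we subtract $z_{B'}$ in one move. Otherwise, $B'=\{j,j'\}$ with $j<j'$, and $z_{B'}$ is the sum of two closed vectors with supports $\{j,n\}$ and $\{j',1\}$. We subtract them one at a time.

- If $j<\min B$, then $B\cup\{j\}$ is a staircase, and we first subtract the vector containing $j'$.
- Otherwise, $B\cup\{j'\}$ is a staircase, and we first subtract the vector containing $j$.

All intermediate vectors are admissible by the claim, and each move removes at most one edge. ∎

**Theorem 1 (restated).** *Any two parallel simple $n$-gons are joined by a parallel morph consisting of at most $20n$ moves.*

*Proof.* Let $P$ and $P'$ be the polygons. By Lemma 7, they have reductions with at most $3n$ moves to vectors $c$ and $c'$ whose supports are convex and contain $1$ and $n$. Let $B$ and $B'$ be the bridges given by Lemma 9 for these supports.

Apply Lemma 5 to $c+z_B$, to $z_B+z_{B'}$, and to $c'+z_{B'}$, obtaining simple polygons $X$, $Y$, and $X'$. By Lemmas 8 and 10, each of the following reductions takes at most $n$ moves:

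- from $X$ to $c$, and from $X$ to $z_B$;
- from $Y$ to $z_B$, and from $Y$ to $z_{B'}$;
- from $X'$ to $z_{B'}$, and from $X'$ to $c'$.

Any two consecutive polygons in the list $P,X,Y,X',P'$ thus reduce to a common vector. Lemma 4 joins them with at most $6n$, $4n$, $4n$, and $6n$ moves, respectively. ∎

## 6 A matching lower bound

We use two spirals with the same angles, one winding inward and one winding outward.

**Theorem 2 (restated).** *For every $k\ge1$ there are two parallel simple rectilinear polygons with $8k+2$ vertices such that every morph between them made of linear steps, parallel or not, has at least $k$ steps.*

*Proof.* Let $N=4k+3$ and $n=2N-4=8k+2$. Define a direction sequence by
$$\theta_j=\begin{cases}j\pi/2,&0\le j\le N,\\(2N-j)\pi/2,&N\le j\le n.\end{cases}$$
Unit lengths on $\{0,1,2,3\}$ and zeros elsewhere give an admissible vector tracing a unit square. So do unit lengths on $\{N-3,\dots,N\}$. By Lemma 5, there are simple polygons $P$ and $Q$ arbitrarily close to the first and the second vector, respectively. Below, $\approx$ hides an error that can be made arbitrarily small.

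**A winding number.** For a simple polygon $\gamma$, the angle of $\gamma(t)-\gamma(s)$ has a continuous real lift $\Phi(s,t)$ on the strip $s<t<s+n$. The number
$$W=\Phi(1,N)-\Phi(1,2)$$
does not depend on the lift and varies continuously during a morph. In a linear step, each of the vectors $\gamma(N)-\gamma(1)$ and $\gamma(2)-\gamma(1)$ moves along a segment that avoids the origin, so it turns by less than $\pi$. Hence one step changes $W$ by less than $2\pi$.

**Evaluation.** For $P$ and $Q$, we can choose the lift with $\Phi(j,j+1)=\theta_j$ for all $j$. Indeed, chords from edge $j$ to edge $j+1$ lie in the cone spanned by $u_j$ and $u_{j+1}$.

In $P$, as $t$ increases from $2$ to $N$, the vector $\gamma(t)-\gamma(1)$ stays close to the polygonal path $(0,1),(-1,1),(-1,0)$. Thus $W(P)\approx\pi/2$.

In $Q$, as $s$ decreases from $N-1$ to $1$, the vector $\gamma(N)-\gamma(s)$ stays close to the reverse of that path. Thus $\Phi(1,N)\approx\theta_{N-1}-\pi/2$, and $W(Q)\approx(N-3)\pi/2=2\pi k$.

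Therefore $W(Q)-W(P)>2\pi(k-1)$, and at least $k$ steps are needed. ∎

## 7 Rotating weighted trees

Label the vertices $0,\dots,n$ of a convex polygon by the prefix sums $\theta_j=w_1+\dots+w_j$. As before, two vertices are *compatible* if their labels differ by less than $\pi$. Binary trees correspond to triangulations of this polygon, and rotations correspond to diagonal flips [13]. The node above leaves $i+1,\dots,j$ corresponds to the segment $ij$. So a tree is valid exactly when every side and diagonal of its triangulation joins compatible vertices.

**Fans.** Suppose that a subpolygon with $t$ triangles has a vertex $p$ compatible with all its vertices. Unless the triangulation is the fan at $p$, some flip adds a diagonal at $p$, and this flip preserves validity. Hence the fan can be reached with at most $t$ flips.

**Lids.** Suppose that some vertices are *marked*. A *run* is a maximal sequence of consecutive marked vertices, and its *lid* is the segment joining its two unmarked neighbors. Lids do not cross.

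In a triangulation, the triangles having a marked vertex form connected groups in the dual tree. We call the resulting subpolygons *patches*. All triangles incident to one run belong to one patch, so every lid is a side or a diagonal of a patch.

**Bands.** The *band* $B_k$ is the set of vertices with labels in $[k\pi,(k+1)\pi)$. The vertices of a band are pairwise compatible. A subpolygon is *narrow* if its vertices lie in two consecutive bands and its sides join compatible vertices.

**Lemma 11.** *A narrow polygon with $t+2$ vertices has a valid triangulation, and any two valid triangulations of it are joined by at most $6t$ valid flips. Both can be found in $O(t)$ time.*

*Proof.* If only one band occurs, use a fan. Otherwise, let $p$ have the largest label in the lower band, and mark the vertices with label at least $\theta_p+\pi$. All unmarked vertices are compatible with $p$. A marked vertex is compatible only with vertices of the upper band. In particular, each run and its two neighbors lie in the upper band, and its lid separates the run from $p$.

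Let $T^*$ consist of the lids, a fixed fan in each piece that they cut off, and the fan at $p$ in the remaining piece. This triangulation is valid.

In any valid triangulation, each patch lies in the upper band. Passing through fans, we can retriangulate the patches so that all lids appear, using at most $2t$ flips in total. At most $t$ further flips produce the fans of $T^*$. Every valid triangulation is therefore within $3t$ flips of $T^*$. All these operations take linear time. ∎

**Theorem 3 (restated).** *Any two valid trees are joined by at most $30(n+1)$ rotations through valid trees. The rotations can be computed in $O(n)$ time.*

*Proof.* We cut the same narrow pieces off both triangulations. Suppose that the current polygon is not narrow, and mark its highest band $B_k$. The neighbors of each run lie in $B_{k-1}$, and some vertex lies in a still lower band. Hence each lid is a diagonal that joins compatible vertices and cuts off a narrow piece.

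In either triangulation, the patches have all their vertices in $B_k\cup B_{k-1}$, so they are narrow. Their triangles do not overlap and the vertices are in convex position, so there are at most $|B_k|+|B_{k-1}|$ such triangles.

Applying Lemma 11 to the parts into which the lids divide a patch gives a valid triangulation of the patch that contains its lids. Applying it to the whole patch gives flips leading to that triangulation. Thus at most $6(|B_k|+|B_{k-1}|)$ flips create all lids. We cut along them, which removes $B_k$, and continue.

Each band is counted in at most two rounds. The rounds therefore use at most $12(n+1)$ flips in each triangulation. Afterwards, both triangulations refine the same partition into narrow pieces, which have $n-1$ triangles in total. By Lemma 11, at most $6(n-1)$ further flips make them equal.

The bands are found in one scan, since consecutive labels differ by less than $\pi$. A round inspects only the triangles incident to $B_k$, so the total time is $O(n)$. ∎

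## 8 An extension to polygons with holes

A collection of disjoint polygons forms a forest under nesting. Let $|C|$ be the number of vertices of a polygon $C$, and let $h(C)$ be its number of children. The *cluster* of $C$ consists of $C$ and all polygons inside it. We call $C$ *tidy* if the clusters of its children lie in pairwise disjoint closed discs in its interior.

A *copy* of a cluster is its image under a translation and a positive scaling. Linear interpolation between two copies consists of copies, so it is a parallel linear step.

**Lemma 12.** *Let $C$ be tidy. With $O(|C|+h(C))$ parallel linear steps inside $C$, the clusters of its children can be replaced by any copies for which $C$ is again tidy.*

*Proof.* In both the initial and the target arrangement, we can scale the clusters toward the centers of their discs until they are arbitrarily small. It therefore suffices to move $h(C)$ distinct points inside $C$ to prescribed distinct positions without collisions.

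Triangulate $C$, root the dual tree, and process the triangles from the leaves up. For a non-root triangle $T$, take a small disc around the midpoint of the diagonal shared with its parent. Choose it inside the union of the two triangles and free of points outside $T$. One step contracts the points in $T$ toward the midpoint. A second step translates them, within the disc, into the interior of the parent.

After $O(|C|)$ steps, all points are in the interior of the root triangle. The same can be done for the target positions. Within that triangle, move the points one at a time, first to unused positions and then to their destinations. Two segments suffice for each trip to avoid the other points. ∎

**Theorem 4 (restated).** *Consider two collections of pairwise disjoint simple polygons, each with $n$ vertices in total, in which corresponding polygons are parallel and nested in the same way. They are joined by a parallel morph with $O(n)$ linear steps that keeps the polygons disjoint.*

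*Proof.* Enclose both collections in the same large triangle, which serves as a fixed root.

**Making all polygons tidy.** We process the non-root polygons of each collection from the leaves up. When a polygon $D$ is processed, it is already tidy. Lemma 7 reduces $D$, within its own region, to a convex polygon $Z$. Use Lemma 12 to move the clusters of the children of $D$ into a closed disc $\Delta$ in the interior of $Z$.

The curves in the reduction stay a positive distance from $\Delta$ and from all polygons outside $D$. So does a sufficiently close morph given by Lemma 3, and we perform that morph. We then scale the cluster of $D$ toward the center of $\Delta$ until it lies in $\Delta$. This happens within a small convex neighborhood of the region of $Z$, which avoids the other polygons.

The discs chosen for siblings lie in their original regions, so they are disjoint. Hence a polygon is tidy once all its children have been processed.

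**Matching the polygons.** Now we work from the root down. Suppose that $C$ already coincides with its counterpart. Let $D$ be a child of $C$, with disc $\Delta$ and counterpart $D'$.

By Theorem 1, $O(|D|)$ moves turn $D$ into a translate of $D'$ while a convex vertex of $D$ stays fixed. By compactness, a small open sector at that vertex stays in the interior throughout. Move the clusters of the children of $D$ into this sector by Lemma 12. Then scale the cluster of $D$ toward the center of $\Delta$ until the correspondingly scaled morph fits in $\Delta$, and perform that morph.

Once this is done for all children of $C$, each child is a copy of its counterpart and is still tidy. Lemma 12 moves all of them onto their counterparts, and we continue with the children.

Each polygon $C$ accounts for $O(|C|+h(C))$ steps, so the total is $O(n)$. ∎

## 9 Conclusions

The worst-case number of steps needed to morph two parallel simple $n$-gons is $\Theta(n)$. This holds whether a step may change only three edge lengths or may be any linear motion. Linear bounds also hold for rotations of valid weighted trees and for polygons with holes.

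Our morphs pass through polygons whose edge lengths differ enormously. Can one use $O(n)$ steps while keeping the coordinates of small bit length, and compute them in near-linear time? It would also be interesting to determine how many steps are needed when each step may only slide a single edge.
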